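\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vrad}{\mathrm{vrad}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\bary}{\mathrm{bar}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\small

\title{\bf An elementary comparison of the outer and inner regularizations of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
Let $K\subset\mathbb{R}^n$ be a convex body with barycenter or Santal\'o point at the origin.
We give a short proof of Tziotziou's comparison between the $k$-dimensional projections, and
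sections, of $\conv(K,-K)$ and $K\cap(-K)$. The proof removes the logarithmic factor from her
estimate: the ratio of the volume radii is at most $Cn/k$, and this order is optimal.
The main step is Jensen's inequality for the midpoint of two random points.
\end{abstract}

\section{Introduction}\label{sec:1}

The aim of this note is to show that the projections and sections of the two standard
symmetric bodies associated with a convex body can be compared, with the optimal order, by
classical convexity arguments. We use no special position, no $M$- or $M^{\ast}$-estimate and no
covering numbers.

For a convex body $K\subset\mathbb{R}^n$ with $0\in\inte(K)$, the two bodies in question are its
\emph{outer} and \emph{inner regularizations}
\[
K_{\out}=\conv(K,-K)\quad\text{and}\quad K_{\inn}=K\cap(-K).
\]
The barycenter of $K$ is denoted by $\bary(K)$ and its polar by $K^{\circ}$. The volume radius of a
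$k$-dimensional convex body $A$ is $\vrad(A)=(\vol_k(A)/\vol_k(B_2^k))^{1/k}$, and $G_{n,k}$ is the
set of $k$-dimensional subspaces of $\mathbb{R}^n$.

\medskip

We start with projections.

\begin{theorem}\label{th:projections}
Suppose that $K\subset\mathbb{R}^n$ is a convex body and that $\bary(K)=0$ or
$\bary(K^{\circ})=0$. If $1\ls k\ls n-1$ and $H\in G_{n,k}$, then
\[
\vrad(P_H(K_{\out}))\ls C\,\frac nk\,\vrad(P_H(K_{\inn})),
\]
where $C$ is an absolute constant. When $\bary(K)=0$ one can take $C=8e$.
\end{theorem}

This comparison arose in an approach of Klartag and V.~Milman to regular $M$-ellipsoids of
non-symmetric bodies, which is described in \cite{Vritsiou}. For $\bary(K)=0$, Vritsiou
\cite[Corollary~11]{Vritsiou} obtained a factor of order $(n/k)^5(\ln(en/k))^2$. Tziotziou
\cite[Theorem~1.1]{Tziotziou} proved the statement above with $C(\ln n)^3$ in place of $C$. Her
proof feeds the $M^{\ast}$-estimate of E.~Milman \cite{EMilman}, the $M$-estimate of Bizeul and
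Klartag \cite{BK} and the solution of the slicing problem into the Sudakov inequalities.

These inputs have since been revisited. Brazitikos and Pandis \cite{BP} derived logarithmic bounds
for $M$ and $M^{\ast}$ from the slicing theorem by geometric arguments. Bizeul \cite{Bizeul} showed
that $M(K)M^{\ast}(K)\ls C\ln n$ in the isotropic position, which reduces $(\ln n)^3$ to $\ln n$ in
Tziotziou's argument. His bound is optimal, so the last logarithm cannot be removed by a better
$MM^{\ast}$-estimate.

\medskip

The same estimate holds for sections. With the extra factor $(\ln n)^3$, it is
\cite[Theorem~1.2]{Tziotziou}.

\begin{theorem}\label{th:sections}
Under the assumptions of Theorem~$\ref{th:projections}$,
\[
\vrad(K_{\out}\cap H)\ls C\,\frac nk\,\vrad(K_{\inn}\cap H).
\]
Again, one can take $C=8e$ when $\bary(K)=0$.
\end{theorem}

When $\bary(K)=0$ we prove both theorems with the larger body $K-K$ in place of $K_{\out}$.
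In particular, $\vrad((K-K)\cap H)\ls 8e(n/k)\,\vrad(K\cap H)$, whereas the inequalities of
Rudelson \cite{Rudelson} and Fradelizi \cite{Fradelizi} together give a factor of order
$(n/k)\min\{n/k,\sqrt k\}$. A simplex and its polar show that the order $n/k$ is optimal in both
theorems, for all $n$ and $k$ and under either assumption (Remark~\ref{rem:sharp}).

\medskip

As observed in \cite{Tziotziou}, such comparisons lead to a Blaschke--Santal\'o inequality for
projections. Since no logarithm is lost here, we recover the optimal form of that inequality, which
is due to Vritsiou \cite{Vritsiou}.

\begin{theorem}[Vritsiou]\label{th:BS}
Under the assumptions of Theorem~$\ref{th:projections}$,
\[
\vrad(P_H(K))\,\vrad(K^{\circ}\cap H)\ls 8e\,\frac nk.
\]
\end{theorem}

The idea of the proofs is to let the center of symmetry move. For $x\in K$ put
$K_x=(K-x)\cap(x-K)$, so that $K_0=K_{\inn}$. The reciprocals of $\vol_k(P_H(K_x))$ and
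$\vol_k(K_x\cap H)$ are convex in $x$. Their values at the barycenter are therefore bounded by
suitable averages, and these averages are handled by Fubini's theorem and Berwald's inequality.
The Bourgain--Milman inequality, which is also used in \cite{Tziotziou}, enters only in passing from
the case $\bary(K)=0$ to the case $\bary(K^{\circ})=0$.

The bodies $K_x$ are translates of the regions of Macbeath \cite{Macbeath}, and averaging their
volumes is an old device; see Stein \cite{Stein}. Our argument is a version for subspaces of the
proof, by Jensen's inequality, of the V.~Milman--Pajor bound
$\vol_n(K_{\inn})\gr2^{-n}\vol_n(K)$ for $\bary(K)=0$; see \cite{MP} and
\cite[Section~5]{HSTV}. The way in which we pair a projection with the orthogonal section is
modelled on Spingarn's inequality \cite{Spingarn}.

Sections~\ref{sec:2} and~\ref{sec:3} contain the notation and the classical results that we use.
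Two lemmas are proved in Section~\ref{sec:4} and the theorems in Section~\ref{sec:5}. We do not
discuss the further results of \cite{Tziotziou} on random subspaces and log-concave functions.

\section{Notation and background}\label{sec:2}

A convex body in an affine subspace of $\mathbb{R}^n$ is a compact convex set with nonempty
interior in that subspace. Its interior, its volume and integrals over it are understood relative
to the subspace. A body $A$ is \emph{symmetric} if $A=-A$. We write $P_H$ for the orthogonal
projection onto $H$, and refer to \cite{Schneider} for general background.

If $0\in\inte(K)$, then $K_{\out}\subseteq K-K$. Polarity exchanges the two regularizations, and it
exchanges projections and sections:
\begin{equation}\label{eq:duality}
(K_{\out})^{\circ}=(K^{\circ})_{\inn},\qquad (K_{\inn})^{\circ}=(K^{\circ})_{\out},\qquad
(P_H(K))^{\circ}=K^{\circ}\cap H,
\end{equation}
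where the last polar is taken in $H$.

For a convex body $A$ of any dimension and $x\in A$, let
\[
A_x=(A-x)\cap(x-A)=\{v: x+v\in A,\ x-v\in A\}.
\]
If $x\in\inte(A)$, this is a symmetric convex body of the same dimension as $A$. Let $K$ be a convex
body in $\mathbb{R}^n$. By convexity,
\begin{equation}\label{eq:concave}
(1-t)K_x+tK_z\subseteq K_{(1-t)x+tz}\qquad(x,z\in K,\ 0\ls t\ls1).
\end{equation}
If $E$ is a subspace and $y\in\inte(P_{E^{\perp}}(K))$, then the slice $A=K\cap(y+E)$ is a convex body
in $y+E$ whose relative interior lies in $\inte(K)$, and
\begin{equation}\label{eq:slice}
A_x=K_x\cap E\qquad(x\in A).
\end{equation}

\section{Geometric inequalities}\label{sec:3}

We need three consequences of the Brunn--Minkowski inequality. First, for a convex body
$K\subset\mathbb{R}^n$ and $E\in G_{n,d}$, the function $y\mapsto\vol_d(K\cap(y+E))^{1/d}$ is concave
on $P_{E^{\perp}}(K)$. Second, among parallel sections of a symmetric convex body
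$B\subset\mathbb{R}^n$ the central one is therefore the largest, and so
\begin{equation}\label{eq:symmetric}
\vol_n(B)\ls\vol_k(P_H(B))\,\vol_{n-k}(B\cap H^{\perp})\qquad(H\in G_{n,k}).
\end{equation}
Third, by \eqref{eq:concave}, both $\vol_k(P_H(K_x))^{1/k}$ and $\vol_k(K_x\cap H)^{1/k}$ are positive
concave functions of $x\in\inte(K)$. Since $t\mapsto t^{-k}$ is convex and decreasing,
\begin{equation}\label{eq:convex}
x\mapsto\frac1{\vol_k(P_H(K_x))}\quad\text{and}\quad x\mapsto\frac1{\vol_k(K_x\cap H)}
\quad\text{are convex on }\inte(K).
\end{equation}

We also use the following three theorems. The first is from \cite{Berwald}; a proof can also be found
in the appendix of \cite{AAGJV}. The second is from \cite{RS}. For the third, see \cite{Schneider}
and \cite{BM}.

\begin{theorem}[Berwald]\label{th:berwald}
If $g$ is a nonnegative concave function on a convex body $D\subset\mathbb{R}^m$ and $0<p<q$, then
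\[
\left(\binom{m+q}{m}\frac1{\vol_m(D)}\int_Dg^q\right)^{1/q}
\ls\left(\binom{m+p}{m}\frac1{\vol_m(D)}\int_Dg^p\right)^{1/p}.
\]
\end{theorem}

\begin{theorem}[Rogers--Shephard]\label{th:RS}
Every convex body $A\subset\mathbb{R}^k$ satisfies $\vol_k(A-A)\ls\binom{2k}{k}\vol_k(A)$.
\end{theorem}

\begin{theorem}[Blaschke--Santal\'o / Bourgain--V.~Milman]\label{th:product}
There is an absolute constant $c_0>0$ such that $c_0\ls\vrad(B)\,\vrad(B^{\circ})\ls1$ for every
$k\gr1$ and every symmetric convex body $B\subset\mathbb{R}^k$.
\end{theorem}

\section{Midpoints and parallel sections of convex bodies}\label{sec:4}

The first lemma is Jensen's inequality for the midpoint of two independent uniform points of a
convex body.

\begin{lemma}\label{lem:midpoint}
Let $A$ be a $d$-dimensional convex body and let $\varphi:\inte(A)\to(0,\infty)$ be convex. Then
\[
\vol_d(A)^2\,\varphi(\bary(A))\ls2^d\int_A\vol_d(A_x)\,\varphi(x)\,dx,
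\]
with equality when $\varphi\equiv1$.
\end{lemma}

\begin{proof}
The substitution $a=x+v$, $b=x-v$ has Jacobian $2^d$, and $a,b\in A$ exactly when $x\in A$ and
$v\in A_x$. Hence the right-hand side equals $\int_A\int_A\varphi\big(\frac{a+b}2\big)\,da\,db$.
The mean of $\frac{a+b}{2}$ over $A\times A$ is $\bary(A)$, so Jensen's inequality gives the claim.
\end{proof}

For a convex body $K\subset\mathbb{R}^n$ and $E\in G_{n,d}$, where $1\ls d\ls n-1$, set
\[
I(E)=\int_{E^{\perp}}\vol_d(K\cap(y+E))^2\,dy.
\]
We estimate this integral from both sides by known techniques. The upper bound uses Berwald's
inequality as in the proofs of local Loomis--Whitney inequalities (see \cite{AAGJV}). The lower bound
is the argument of Rogers and Shephard \cite{RS} and Chakerian \cite{Chakerian}, restricted to a
subspace. Rudelson \cite{Rudelson} makes the same restriction, with an intrinsic volume in place of
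the volume.

\begin{lemma}\label{lem:I}
For $K$ and $E$ as above,
\[
\frac{\vol_n(K)\,\vol_d((K-K)\cap E)}{\binom{n+d}{d}}\ls I(E)\ls
\frac{\binom nd^2}{\binom{n+d}{n-d}}\cdot\frac{\vol_n(K)^2}{\vol_{n-d}(P_{E^{\perp}}(K))}.
\]
\end{lemma}

\begin{proof}
The function $g(y)=\vol_d(K\cap(y+E))^{1/d}$ is concave on $D=P_{E^{\perp}}(K)$, with
$\int_Dg^d=\vol_n(K)$ and $\int_Dg^{2d}=I(E)$. Thus the upper bound is Theorem~\ref{th:berwald} with
$m=n-d$, $p=d$ and $q=2d$.

For the lower bound, let $\|\cdot\|$ be the norm on $E$ with unit ball $B=(K-K)\cap E$. If $v\in B$
and $t=\|v\|$, then $v=t(a-b)$ for some $a,b\in K$, and
\[
(1-t)K+ta=(1-t)K+tb+v\subseteq K\cap(K+v).
\]
Consequently, by Fubini's theorem,
\[
I(E)=\int_K\vol_d(K\cap(x+E))\,dx=\int_E\vol_n(K\cap(K+v))\,dv\gr\vol_n(K)\int_B(1-\|v\|)^n\,dv.
\]
The last integral equals $d\,\vol_d(B)\int_0^1t^{d-1}(1-t)^n\,dt=\vol_d(B)/\binom{n+d}{d}$.
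\end{proof}

\section{Projections and sections of the two regularizations}\label{sec:5}

Fix $1\ls k\ls n-1$ and $H\in G_{n,k}$. We first treat the case $\bary(K)=0$, in which both proofs
produce the constant
\[
a_{n,k}=2^k\binom{2k}{k}\binom nk\ls\left(\frac{8en}{k}\right)^k.
\]

\begin{proof}[Proof of Theorem~$\ref{th:projections}$ when $\bary(K)=0$]
By \eqref{eq:convex}, Lemma~\ref{lem:midpoint} applies to $A=K$ and $\varphi(x)=1/\vol_k(P_H(K_x))$.
Together with \eqref{eq:symmetric} for the symmetric bodies $K_x$, it gives
\[
\frac{\vol_n(K)^2}{\vol_k(P_H(K_{\inn}))}
\ls2^n\int_K\frac{\vol_n(K_x)}{\vol_k(P_H(K_x))}\,dx
\ls2^n\int_K\vol_{n-k}(K_x\cap H^{\perp})\,dx.
\]
We compute the last integral along the slices $A=K\cap(y+H^{\perp})$, $y\in\inte(P_H(K))$. By
\eqref{eq:slice} and the case $\varphi\equiv1$ of Lemma~\ref{lem:midpoint}, the integral over such a
slice is $2^{-(n-k)}\vol_{n-k}(A)^2$. Therefore
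\[
\frac{\vol_n(K)^2}{\vol_k(P_H(K_{\inn}))}\ls2^kI(H^{\perp})
\ls2^k\binom nk\frac{\vol_n(K)^2}{\vol_k(P_H(K))},
\]
where the second step uses Lemma~\ref{lem:I} with $d=n-k$ and the inequality
$\binom{2n-k}{k}\gr\binom nk$. Cancelling $\vol_n(K)^2$ and applying Theorem~\ref{th:RS} to $P_H(K)$,
we obtain
\[
\vol_k(P_H(K_{\out}))\ls\vol_k(P_H(K-K))\ls\binom{2k}{k}\vol_k(P_H(K))
\ls a_{n,k}\,\vol_k(P_H(K_{\inn})).\qedhere
\]
\end{proof}

For sections, we apply Lemma~\ref{lem:midpoint} to each slice parallel to $H$.

\begin{proof}[Proof of Theorem~$\ref{th:sections}$ when $\bary(K)=0$]
Let $D=P_{H^{\perp}}(K)$ and $\varphi(x)=1/\vol_k(K_x\cap H)$, which is convex by \eqref{eq:convex}.
For $y\in\inte(D)$, let $s(y)$ be the volume and $b(y)$ the barycenter of the slice $A=K\cap(y+H)$.
By \eqref{eq:slice} we have $\vol_k(A_x)\varphi(x)=1$ in the interior of $A$, so
Lemma~\ref{lem:midpoint} gives
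\[
s(y)\,\varphi(b(y))\ls2^k.
\]
(This is the V.~Milman--Pajor inequality for the slice.) Since $\int_Ds(y)\,dy=\vol_n(K)$ and
$\int_Ds(y)b(y)\,dy=\int_Kx\,dx=0$, Jensen's inequality yields
\begin{equation}\label{eq:inner-section}
\frac{\vol_n(K)}{\vol_k(K_{\inn}\cap H)}=\vol_n(K)\,\varphi(0)
\ls\int_Ds(y)\,\varphi(b(y))\,dy\ls2^k\vol_{n-k}(D).
\end{equation}
Now compare the two ends of Lemma~\ref{lem:I} for $E=H$, using the identity
$\binom{n+k}{k}\binom nk=\binom{n+k}{n-k}\binom{2k}{k}$, and then apply \eqref{eq:inner-section}:
\[
\vol_k(K_{\out}\cap H)\ls\vol_k((K-K)\cap H)
\ls\binom{2k}{k}\binom nk\frac{\vol_n(K)}{\vol_{n-k}(D)}
\ls a_{n,k}\,\vol_k(K_{\inn}\cap H).\qedhere
\]
\end{proof}

The remaining cases follow from the duality argument that is used in \cite{Tziotziou} to pass from
projections to sections.

\begin{proof}[Proof of Theorems~$\ref{th:projections}$ and~$\ref{th:sections}$ when $\bary(K^{\circ})=0$]
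For any convex body $K$ with $0\in\inte(K)$, the projections and central sections of $K_{\out}$ and
$K_{\inn}$ are symmetric. Hence \eqref{eq:duality} and Theorem~\ref{th:product} give
\begin{equation}\label{eq:ratios}
\begin{split}
\frac{\vrad(P_H(K_{\out}))}{\vrad(P_H(K_{\inn}))}
&\ls\frac1{c_0}\,\frac{\vrad((K^{\circ})_{\out}\cap H)}{\vrad((K^{\circ})_{\inn}\cap H)},\\[4pt]
\frac{\vrad(K_{\out}\cap H)}{\vrad(K_{\inn}\cap H)}
&\ls\frac1{c_0}\,\frac{\vrad(P_H((K^{\circ})_{\out}))}{\vrad(P_H((K^{\circ})_{\inn}))}.
\end{split}
\end{equation}
If $\bary(K^{\circ})=0$, the cases already proved apply to $K^{\circ}$. Both theorems follow with
$C=8e/c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:BS}$]
The polar of $P_H(K_{\inn})$ in $H$ contains $K^{\circ}\cap H$, and the polar of
$(K^{\circ})_{\inn}\cap H$ contains $P_H(K)$. By the upper bound in Theorem~\ref{th:product},
\[
\vrad(P_H(K))\,\vrad(K^{\circ}\cap H)\ls
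\min\left\{\frac{\vrad(P_H(K))}{\vrad(P_H(K_{\inn}))},\
\frac{\vrad(K^{\circ}\cap H)}{\vrad((K^{\circ})_{\inn}\cap H)}\right\}.
\]
If $\bary(K)=0$, the first ratio is at most $8en/k$ by Theorem~\ref{th:projections}. If
$\bary(K^{\circ})=0$, the second is at most $8en/k$ by Theorem~\ref{th:sections} applied to $K^{\circ}$.
\end{proof}

\begin{remark}\label{rem:sharp}
Vritsiou \cite{Vritsiou} showed that the simplex attains the order $n/k$ in Theorem~\ref{th:BS}. It
does so in the other two theorems as well. Let
\[
S=\conv\{0,(n+1)e_1,\ldots,(n+1)e_n\}-(1,\ldots,1),\qquad H=\mathrm{span}\{e_1,\ldots,e_k\}.
\]
Then $\bary(S)=0$ and $S_{\inn}\subseteq[-1,1]^n$, while $S_{\out}\supseteq\frac12(S-S)$ contains the
points $\pm\frac{n+1}2e_i$. It follows that
\[
\vol_k(S_{\inn}\cap H)\ls\vol_k(P_H(S_{\inn}))\ls2^k,\qquad
\vol_k(P_H(S_{\out}))\gr\vol_k(S_{\out}\cap H)\gr\frac{(n+1)^k}{k!}.
\]
So for $S$ the ratios of volume radii in Theorems~\ref{th:projections} and~\ref{th:sections} are both
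at least $n/(2k)$. By \eqref{eq:ratios} with $K=S$, they are at least $c_0n/(2k)$ for $S^{\circ}$,
whose polar has barycenter $0$.
\end{remark}

\footnotesize
\bigskip

\noindent{\bf Keywords:} convex bodies, sections and projections, Macbeath regions, Berwald's
inequality, difference body.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 52A20, 52A40.

\end{document}
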